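# Adjustment cycles in arbitrarily large social networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weisbuch and Stauffer observed in simulations that buyers who imitate their neighbours and adjust their reservation prices produce large cycles, provided that the lattice is small compared with the inverse adjustment rate. We prove that on well connected networks the restriction on size disappears. At a fixed small adjustment rate and a fixed degree, a market started near consensus oscillates between almost universal purchase and almost universal abstention for a time exponential in the number $N$ of agents. The oscillation is a locally periodic square wave. Under a stronger connectivity condition, also independent of $N$, cycles appear from every initial state, and the long-run power is almost the largest possible, $N^2$.

## 1 Introduction

A microscopic theory of business cycles has to explain why individual decisions do not average out in a large economy. Weisbuch and Stauffer (2003) proposed a model with two ingredients:

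- an agent buys when the support of her neighbours exceeds her threshold;
- she raises this threshold by a random amount after buying, and lowers it after abstaining.

Their simulations on an $L\times L$ lattice show large relaxation oscillations when the relative adjustment rate $\rho$ satisfies $\rho<2/L$. On larger lattices the market splits into domains, and the power of the oscillation is of order $N$ rather than $N^2$. At a given adjustment rate, the cycle is therefore a property of small economies. For a variant with integer steps, Stauffer and Weisbuch (2003) found only damped oscillations on large lattices in dimensions one to four. Both papers raise the question of other networks. We know of no theorem on the cycles of this model, even for the complete graph.

Cycles have been proved for related models. Dai Pra, Fischer and Regoli (2013) reduce a dissipative Curie–Weiss model to a planar differential equation. Luçon and Poquet (2018, 2021) treat mean-field FitzHugh–Nagumo populations by perturbing a finite-dimensional oscillator, and follow finite populations over times of order $N$. Cerf et al. (2021) obtain any fixed number of cycles for a dissipative Ising chain whose temperature vanishes as its length grows. Poggialini et al. (2026) study networks with one global feedback field by mean-field approximation and simulation.

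The present model differs in that each agent accumulates her own noise. Over one cycle, noise and restoring forces change the variance of thresholds by amounts of the same order, however slow the adjustment. One cannot assume that thresholds stay close together, and the whole distribution has to be controlled.

We do this with a two-point maximum principle. The device is standard for parabolic equations (see Andrews and Clutterbuck 2009), and comparing the steepness of profiles goes back to Kolmogorov, Petrovsky and Piskunov (1937). The use of expansion to compare a network with the complete graph is also familiar, for instance for coupled oscillators (Coppini 2019, Abdalla et al. 2022). What is new here is the steepness bound for the threshold distribution and the proof that it forces cycles.

Section 2 defines the model. Section 3 states and proves the result, and Section 4 discusses its scope.

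## 2 The INCA model on a network

### 2.1 Information contagion

Each of $N$ agents has a state $S_i=\pm1$ (buy or not) and a threshold $\theta_i$. As Weisbuch and Stauffer suggest for general networks, the social signal is an average over neighbours:
$$h_i=\sum_jJ_{ij}S_j,\qquad J_{ij}\ge0,\quad \sum_jJ_{ij}=1 .$$
Write $\langle\cdot\rangle$ for the average over agents and $m=\langle S\rangle$, so that the market share is $(1+m)/2$. The network enters only through the smallest number $\lambda$ such that
$$\langle(h-m)^2\rangle\le\lambda^2(1-m^2)\quad\text{for all }S. \tag{1}$$

On a regular graph, $\lambda$ is at most the second largest absolute eigenvalue of $J$. A random $d$-regular graph has $\lambda\le2\sqrt{d-1}/d+o(1)$ with high probability (Friedman 2008). Adding such a graph to the square lattice gives a small world with $\lambda\le(4+2\sqrt{d-1})/(d+4)+o(1)$. Neither bound deteriorates with $N$.

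### 2.2 The adjustment model

Agents are updated at the rings of independent Poisson clocks of rate one. This is random sequential updating, with one sweep per unit time. Put $\sigma_i=1$ if $h_i>\theta_i$, and $\sigma_i=-1$ otherwise. An update of agent $i$ is
$$S_i\leftarrow\sigma_i,\qquad\theta_i\leftarrow\theta_i+\sigma_iU, \tag{2}$$
where $U$ is a fresh uniform variable on $[0,q]$. In these units the relative adjustment rate is $\rho=q/4$.

The interval $[-1-q,1+q]$ is invariant, and we take the initial thresholds in it. We write
$$\mu=q/2,\qquad\tilde m=\langle\sigma\rangle,\qquad\bar\theta=\langle\theta\rangle,\qquad V=\langle(\theta-\bar\theta)^2\rangle\le2 .$$

## 3 Analytical results

### 3.1 The slow adjustment regime

**Theorem.** *There are absolute constants $v_0,C>0$ with the following property. For every $\varepsilon>0$ and $n\ge1$ there are $\lambda_0,q_0>0$ such that the statements below hold for $q\le q_0$, $N\ge N_0(q)$ and every network with $\lambda\le\lambda_0$. Put $t_{\max}=\exp(q^{5/6}N)$, and assume one of the following.*

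- *(A) $|m(0)|\ge0.6$ and $V(0)\le v_0$. In this case put $t_{\rm in}=0$.*
- *(B) $\lambda\le q$, and the initial state is arbitrary. In this case put $t_{\rm in}=\exp(q^{9/10}N)$.*

*With probability at least $1-\exp(-q^{5/6}N)$ there are switching times $t_1<t_2<\cdots$, starting before $t_{\rm in}+801/q$ and extending beyond $t_{\max}$, with these properties.*

1. *The values $m(t_k)$ are alternately at least $0.89$ and at most $-0.89$. The sign of $m$ is constant on $[t_k,t_{k+1}-C]$, and*
$$0.28/q\le t_{k+1}-t_k\le801/q .$$
2. *In every subinterval of $[t_1,t_{\max}]$ of length $q^{-2}$, all but a fraction $\varepsilon$ of the switching times are followed by $n$ half-cycles whose lengths are at most $(4+\varepsilon)/q$ and differ from one another by at most $\varepsilon/q$. On each of them,*
$$\int_{t_j}^{t_{j+1}}|m(t)-\operatorname{sign}m(t_j)|\,dt\le\varepsilon/q .$$
3. *The time average of $m^2$ over $[0,t_{\max}]$ is at least $1-\varepsilon$.*

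*In case (B), moreover, almost surely*
$$\lim_{t\to\infty}\frac1t\int_0^tm=0,\qquad\liminf_{t\to\infty}\frac1t\int_0^tm^2\ge1-\varepsilon .$$

In case (A), $\lambda_0$ does not depend on $q$. One fixed degree thus serves for all small adjustment rates and all large sizes. Case (B) includes the random initial state used by Weisbuch and Stauffer.

The mechanism is as follows. A collective switch takes a time of order one, and agents with high thresholds stop buying first. This delay draws the thresholds together. We show that it keeps their distribution steeper than an explicit sine profile (Section 3.3). With so steep a distribution, a switch cannot stop halfway (Section 3.4).

### 3.2 Noise, markers and shadows

Let $G_t(z)$ be twice the fraction of agents with $\theta_i(t)\le z$, minus one. We use the same convention for other empirical distributions. The dynamics can be written
$$dm=(\tilde m-m)\,dt+dM,\qquad d\theta_i=\mu\sigma_i\,dt+dB_i .$$
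Here $M$ and the $B_i$ are martingales. The $B_i$ have no common jumps, their jumps are at most $q$, and each has predictable variance $q^2t/3$. Define a smoothed version of $m$ by
$$u'=\tilde m-u,\qquad u(0)=m(0).$$

We use the scales
$$\tau=q^{1/3},\qquad T=\tau/q^2,\qquad r=q^{2/5},\qquad\delta=q^{1/8},\qquad\zeta=\lambda^{1/4}+\delta .$$
Thus $r\ll\tau\ll\delta^2$ and $T\gg1/q$. Throughout, $\zeta$ is small, and $o(1)$ tends to zero with $\zeta$, uniformly in the network and in $N\ge N_0(q)$. The letter $C$ denotes absolute constants.

Let $\operatorname{Sign}$ be the sign function with $\operatorname{Sign}(0)=[-1,1]$. A *marker* is a solution of
$$y'\in\mu\operatorname{Sign}(u-y).$$
This monotone differential inclusion has unique forward solutions (Brezis 1973). Its flow $Y_{s,t}$ is continuous, onto and order preserving. The distance between two markers never increases, and it decreases at rate $q$ while $u$ lies strictly between them.

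The *shadows* started at time $s$ are defined in the same way by
$$d\theta_i^*\in\mu\operatorname{Sign}(u-\theta_i^*)\,dt+dB_i,\qquad\theta_i^*(s)=\theta_i(s).$$
They have the noise of the real agents but all receive the same signal. Their distribution is $G^*_t$.

A *window* is an interval $[kT,(k+2)T]$. Counting time and martingales from its beginning, call it *regular* if:

- (a) $M$ varies by at most $\delta/4$ on each subinterval of length one;
- (b) the martingale parts of $\bar\theta$, $V$ and $q|m-\bar\theta|$ stay in $[-r,r]$;
- (c) at most $rN$ agents, called *erratic*, have $\sup|B_i|>\delta$;
- (d) for shadows started at any of the last $q^{-1}$ multiples of $T$, the distribution $G^B$ of $\theta_i^*(0)+B_i(T)$ satisfies, for $|w|\le2$,
$$\mathbb E\,G_0^*\big(w-r+\sqrt{\tau/3}\,Z\big)-r\le G^B(w)\le\mathbb E\,G_0^*\big(w+r+\sqrt{\tau/3}\,Z\big)+r .$$

In (d) the expectation is over an auxiliary standard normal variable $Z$.

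**Lemma 1.** *Given the past, a window is regular with probability at least $1-\exp(-3q^{5/6}N)$.*

*Proof.* A martingale with jumps at most $j$ and predictable variance at most $v$ leaves $[-x,x]$ with probability at most $2\exp(-x^2/(2v+2jx))$ (Freedman 1975; van de Geer 1995 in continuous time). Union bounds of size polynomial in $1/q$ are absorbed by taking $N\ge N_0(q)$.

For (a), the jumps are $2/N$ and the variance per unit time is at most $4/N$. The failure exponent is of order $\delta^2N$. For (b), the jumps are $O(q/N)$ and the variance is $O(\tau/N)$. The exponent is of order $r^2N/\tau$.

For (c), fix $\ell=\lceil rN\rceil$ agents and $\ell$ signs. Stop each $B_i$ when it leaves $[-\delta,\delta]$, and add the stopped martingales with these signs. The sum exceeds $\ell\delta$ with probability at most $2\exp(-\ell\delta^2/(C\tau))$. There are at most $(2eN/\ell)^\ell$ choices, and $\delta^2/\tau\gg\log(1/q)$. So (c) fails with probability at most $e^{-\ell}$.

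For (d) we use Lindeberg's method. Let $\Phi$ be the normal distribution function, and put
$$a(t)^2=q+q^2(T-t)/3,\qquad f(t,x)=\Phi\big((w-x)/a(t)\big).$$
Then $\partial_tf+(q^2/6)\partial_x^2f=0$. By Taylor's formula, the total drift of $\langle f(t,\theta^*(0)+B(t))\rangle$ on $[0,T]$ is at most $C\int_0^Tq^3a^{-3}dt\le C\sqrt q$. Its martingale part has jumps $O(\sqrt q/N)$ and variance at most
$$\frac CN\int_0^Tq^2a^{-2}dt\le\frac{C\log(1/q)}N .$$
Hence, with a failure exponent of order $r^2N/\log(1/q)$,
$$\Big|\mathbb E\,G^B(w+\sqrt q\,Z)-\mathbb E\,G_0^*\big(w+\sqrt{q+\tau/3}\,Z\big)\Big|\le r/4 .$$
Apply this on a grid of mesh $r/4$ in $[-3,3]$. Since $\sqrt q\ll r$, monotonicity gives (d).

All four exponents are much larger than $q^{5/6}N$. ∎

With probability at least $1-\frac12\exp(-q^{5/6}N)$, all windows up to time $2t_{\max}$ are therefore regular. **We assume this until the end of Section 3.5, where all arguments are deterministic.**

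Since $m(t)-u(t)=\int_0^te^{s-t}dM_s$, conditions (a) and (b) give
$$|m-u|\le\delta,\qquad\bar\theta(t)-\bar\theta(s)=\mu\int_s^tu+O(r)\quad(0\le t-s\le T). \tag{3}$$
By (1), the fraction of agents with $|h_i-m|>\zeta$ is at most $\zeta^6(1-m^2)$. Hence
$$G_t(u-3\zeta)-\zeta\le\tilde m\le G_t(u+3\zeta)+\zeta. \tag{4}$$

**Lemma 2.** *(i) Let $s\le t$ lie in one window and let $y$ be a marker. The shadow of a non-erratic agent satisfies*
$$\theta_i^*(t)-y(t)\le\max\{2\delta,\ \theta_i^*(s)-y(s)+B_i(t)-B_i(s)\}, \tag{5}$$
*and the same inequality holds for $y-\theta_i^*$ with $-B_i$ in place of $B_i$. Consequently*
$$G_t^*(y(t)-3\delta)-\delta\le G_s^*(y(s))\le G_t^*(y(t)+3\delta)+\delta. \tag{6}$$

*(ii) If the shadows start at $s$ and $q\int_s^t(1-m^2)\le\zeta^{-2}$, then all but a fraction $\zeta/2$ of the agents satisfy $|\theta_i-\theta_i^*|\le3\zeta$ throughout $[s,t]$. On this interval,*
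$$G^*(z-3\zeta)-\zeta\le G(z)\le G^*(z+3\zeta)+\zeta. \tag{7}$$

*Proof.* While $\theta_i^*>y$, the drift of the shadow is at most $y'$. If this holds throughout $[s,t]$, we get the second term in (5). Otherwise we integrate from the last time at which it fails, and get the first. The other inequality is symmetric, and (6) follows by counting.

The difference $\theta_i-\theta_i^*$ is Lipschitz with constant $q$. Its absolute value cannot increase while it exceeds $2\zeta$ and $|h_i-u|\le2\zeta$. Thus $(|\theta_i-\theta_i^*|-2\zeta)^+$ is at most $q$ times the time spent with $|h_i-m|>\zeta$. The average of this bound over agents is at most $\zeta^4$. Markov's inequality gives (ii). ∎

### 3.3 The spread of thresholds

Let $\mathcal L$ be the generator of the process, and put
$$R=\langle|h-\theta|\rangle,\qquad D=\big\langle|h-\theta|(1-\sigma\tilde m)\big\rangle=R-\tilde m\langle h-\theta\rangle .$$
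From (2), $\mathcal LV=q\langle\theta(\sigma-\tilde m)\rangle+\frac{q^2}3(1-\frac1N)$. Write $\theta=(\theta-h)+(h-m)+m$ and use (1). This gives
$$\mathcal LV\le-qD+q\lambda\sqrt{(1-m^2)(1-\tilde m^2)}+q^2/3. \tag{8}$$

**Lemma 3.** *If $V\ge\zeta$ on $[s,t)$, then*
$$V(t)+\frac{\zeta q}{40}\int_s^t(1-|m|)\le V(s)+2q^2(t-s)+Cr .$$
*In all cases, $V^\sharp=\max(V,\zeta)$ satisfies $V^\sharp(t)\le V^\sharp(s)+2q^2(t-s)+Cr$.*

*Proof.* Suppose $V\ge\zeta$. Since $|m-\theta_i|\le3$, we have $R\ge V/3-\lambda\ge\zeta/4$. Let $\chi=\pm1$ be the sign of $m-\bar\theta$.

If $\chi\tilde m\ge0$, then $D\ge(1-|\tilde m|)R$. If $\chi\tilde m<0$, then $D\ge R-\lambda$. In both cases
$$D\ge\frac\zeta{10}(1-\chi\tilde m).$$
The square root in (8) is at most $(1-|m|)+(1-\chi\tilde m)$. By convexity of the absolute value,
$$\mathcal L|m-\bar\theta|\ge\chi(\tilde m-m)-\mu\ge(1-|m|)-(1-\chi\tilde m)-\mu .$$
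Combining these bounds with $\lambda\le\zeta/40$ yields
$$\mathcal L\Big(V-\frac{\zeta q}{20}|m-\bar\theta|\Big)\le-\frac{\zeta q}{40}(1-|m|)+q^2 .$$
Integrate, using (b) and $r/T\ll q^2$. This proves the first claim. For the second, apply the first from the last time at which $V<\zeta$, or from $s$ if there is none. ∎

We now compare the threshold distribution with a fixed profile. Set $\kappa=1.22$. For a small $\eta>0$, let
$$g'=\kappa\big(\sqrt{1-g^2}-\eta\big),\qquad g(0)=0 .$$
The function $g$ is increasing, has bounded derivatives, and satisfies $g^2<1-\eta^2$. Choose $\gamma\in(0,\eta)$ so small that
$$\frac{1+\gamma}{(1+\gamma)^2-g^2}\ge\frac{0.995}{1-g^2}. \tag{9}$$
The numbers $\eta,\gamma$ are fixed before $\zeta$ is taken small.

For a distribution $G$, call $(z,z',v,v')$ *admissible* if
$$z\le z',\qquad G(z)\ge g(v)+\gamma,\qquad G(z')\le g(v')-\gamma .$$
Its *value* is $(z'-z)-(v'-v)$. Let $X(G)$ be the supremum of zero and of all these values. It measures how much flatter $G$ is than $g$.

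Admissibility implies $v'-v\ge2\gamma/\kappa>\gamma$. It also puts a mass at least $\gamma/2$ on each outer side of the pair $z,z'$. Chebyshev's inequality then shows that
$$X(G_t)=0\quad\text{whenever}\quad V(t)\le v_0:=\gamma^3/8. \tag{10}$$

**Lemma 4.** *Let $[0,T]$ be the first half of a window. Consider a family of shadows covered by (d) that satisfies (7) on $[0,T]$. With $c=10^{-4}\gamma$,*
$$X(G_T^*)\le\max\{0,\ X(G_0^*)-c\tau\}.$$

*Proof.* Suppose $X(G_T^*)>0$. Choose an admissible $(z,z',v,v')$ whose value is positive and within $r$ of the supremum.

By (7), $z,z'\in[-1-4\zeta,1+4\zeta]$, so $v'-v\le3$. Since $g(v')-g(v)\ge2\gamma$, both $v$ and $v'$ lie in a fixed compact set. Near maximality gives, for $z\le w\le z'$,
$$g(v'-z'+w-2r)-\gamma<G_T^*(w)<g(v+w-z+2r)+\gamma. \tag{11}$$
Indeed, if either bound failed, replacing $z'$ or $z$ by $w$ would increase the value by $2r$.

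Take markers with $y_1(T)=z+3\delta$ and $y_2(T)=z'-3\delta$. By (6) and (7) they start in $[-1-4\zeta,1+4\zeta]$, and so remain there. Let $\Delta$ be the decrease of their distance over $[0,T]$, and put
$$I=\int_v^{v'}\frac{dw}{1-g(w)^2}\ge\gamma .$$

*Contraction by switching.* Suppose that at some time $u=y_2-\xi$, with $0\le\xi\le v'-v-12\zeta$. The marker through $u-6\zeta$ at that time ends at or above $z'-3\delta-\xi-6\zeta$. Therefore (4), (7), (6) and (11), in this order, give
$$\tilde m\ge g(v'-\xi)-\gamma-o(1).$$
Since $u\le1$, it follows that
$$\xi'\le\mu+u-\tilde m\le1+\gamma-g(v'-\xi)+o(1).$$
Always $y_2-y_1>v'-v-12\zeta$. So in each passage from $y_2$ down to $y_1$, the time that $u$ spends between the markers is at least
$$\int_v^{v'}\frac{dw}{1+\gamma-g(w)}-o(1).$$
For an upward passage the same bound holds with $1+\gamma+g(w)$ in the denominator.

From a time when $u\ge y_2$ until the next time when $u\le y_1$, the marker $y_1$ rises at speed $\mu$. This lasts at most $(2+8\zeta)/\mu$. The same bound holds in the opposite direction, and for the initial wait if $u$ starts between the markers. Hence there are at least $(1-o(1))qT/8$ passages in each direction. The distance decreases at rate $q$ while $u$ is between the markers, so (9) gives
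$$\Delta\ge\Big(\frac{0.995}4I-o(1)\Big)\tau. \tag{12}$$

*Spreading by noise.* Put $b=-g''/g'=\kappa g/\sqrt{1-g^2}$. Then $b'\le\kappa^2/(1-g^2)$, and so
$$b(v')-b(v)\le\kappa^2I. \tag{13}$$
Define
$$A_2=y_2(0)+3\delta-v'-\tfrac\tau6b(v')-c\tau,\qquad A_1=y_1(0)-3\delta-v-\tfrac\tau6b(v)+c\tau .$$

We claim that some $w_2\ge y_2(0)$ satisfies $G_0^*(w_2)\le g(w_2-A_2)-\gamma$. Suppose not. By (5), (c) and (d),
$$G_T^*(z')\ge G^B(y_2(0)+3\delta)-2r\ge\mathbb E\,G_0^*\big(y_2(0)+3\delta-r+\sqrt{\tau/3}\,Z\big)-3r .$$
The last argument exceeds $y_2(0)$ except with probability $o(\tau)$. Taylor's formula now gives
$$\begin{aligned}G_T^*(z')&\ge\mathbb E\,g\big(v'+\tfrac\tau6b(v')+c\tau+\sqrt{\tau/3}\,Z\big)-\gamma-o(\tau)\\&=g(v')-\gamma+c\tau g'(v')-o(\tau).\end{aligned}$$
This contradicts admissibility, because $g'$ is bounded below on the compact set containing $v'$.

Symmetrically, some $w_1\le y_1(0)$ satisfies $G_0^*(w_1)\ge g(w_1-A_1)+\gamma$. Thus $(w_1,w_2,w_1-A_1,w_2-A_2)$ is admissible at time zero, and its value is $A_2-A_1$. By (12) and (13),
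$$X(G_0^*)\ge X(G_T^*)+\Big(\frac{0.995}4-\frac{\kappa^2}6\Big)I\tau-2c\tau-o(\tau).$$
The coefficient in parentheses exceeds $6\times10^{-4}$, and $I\ge\gamma$. The lemma follows. ∎

Write $\sin^*$ for the function equal to $\sin$ on $[-\pi/2,\pi/2]$ and to $\pm1$ beyond.

**Lemma 5.** *For every $\varepsilon_0>0$ one can choose $\eta,\gamma$ and $K$ so that the following holds at all times $t\ge Kq^{-2}$, and at all $t\ge0$ if $V(0)\le v_0$. For all $z$, all $w\ge0$ and all $|\alpha|\le1$,*
$$G_t(z)\le\sin\alpha\ \Longrightarrow\ G_t(z-w)\le\sin^*(\alpha-\kappa w)+\varepsilon_0,$$
$$G_t(z)\ge\sin\alpha\ \Longrightarrow\ G_t(z+w)\ge\sin^*(\alpha+\kappa w)-\varepsilon_0 .$$

*Proof.* If $X(G)=0$, then $G(z)\le g(v)-\gamma$ implies $G(z-w)\le g(v-w)+\gamma$, and symmetrically. As $\eta\to0$, $g(v)$ tends uniformly to $\sin^*(\kappa v)$. For small $\eta$ and $\gamma$, the two implications therefore hold with $\varepsilon_0/2$ for every $G$ with $X(G)=0$. By (10) this settles the case $V(t)\le2\zeta$.

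Otherwise put $K=4/c$. Let $s\le t$ be the latest multiple of $T$ such that $V(s)\le2\zeta$, or $t-s\ge Kq^{-2}$, or $s=0$.

By the second part of Lemma 3, $V$ cannot rise from below $\zeta$ to above $2\zeta$ within time $T$. Hence $V\ge\zeta$ on $[s,t]$. The first part of that lemma gives $q\int_s^t(1-m^2)=O(K/\zeta)$. So the shadows started at $s$ satisfy (7) up to time $t$.

Either $X(G_s^*)=0$ by (10), or $X(G_s^*)\le3$ and $t-s\ge Kq^{-2}$. In both cases Lemma 4 gives $X(G^*)=0$ at the last multiple of $T$ before $t$.

Transfer the two implications from that time to $G_t$ by (6) and (7). Distances between markers can only decrease, so this changes arguments and values by $o(1)$. For $w=O(\zeta)$ the implications follow from monotonicity alone. ∎

### 3.4 Switching

The remaining danger is a slow descent along an unstable equilibrium, which is called a canard in the theory of relaxation oscillations. It could lead the market to rest at $m=0$. We show that it is incompatible with Lemma 5.

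Put $x_0=\sin0.6=0.5646\ldots$ and $\Gamma(x)=\sin^*(0.6-\kappa(x_0-x))$. We need three elementary facts:
$$\Gamma(x)<x\quad\text{for }-0.9\le x<x_0, \tag{14}$$
$$x_0-\frac12\int_{-\infty}^{x_0}(1+\Gamma)=x_0-\frac{0.6+\pi/2-\cos0.6}{2\kappa}>0.013, \tag{15}$$
$$\Gamma(-0.459)<-0.604. \tag{16}$$

The last two are direct evaluations. For (14), put $f(x)=\arcsin x-\kappa x$; we need $f(x)>f(x_0)$. The function $f$ decreases on $[0,x_0]$ because $\kappa\cos0.6>1$. It is concave on $[-0.9,0]$, with $f(0)=0$ and $f(-0.9)>-0.03>-0.08>f(x_0)$.

Let $3c_1>0$ be the minimum of $x-\Gamma(x)$ on $[-0.9,x_0-0.002]$. Apply Lemma 5 with $\varepsilon_0=\min(c_1,0.002)$. This fixes $\eta,\gamma,K$ and $v_0$ as absolute constants.

**Lemma 6.** *Suppose that Lemma 5 applies from time $t_0$ on, and that $u(t_0)\ge x_0$. There are times $t'\le t_0+800/q$ and $t''\le t'+2/c_1$ such that:*

- *$u\ge0.006$ on $[t_0,t']$;*
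- *$u$ decreases on $[t',t'']$, and $u(t'')=-0.9$;*
- *on $[t'',t''+0.28/q]$ we have $u\le-0.6$, and more than half of the thresholds exceed $-0.6$.*

*The statement with all signs reversed also holds.*

*Proof.* Consider an excursion of $u$ below $x_0$, beginning at time $s$. Then $\tilde m(s)\le x_0$. By (4) and Lemma 5,
$$G_s(x)\le\Gamma(x)+\varepsilon_0+o(1)\qquad(x\le x_0-3\zeta). \tag{17}$$
By Lemma 2, all but a fraction $\zeta$ of the agents satisfy
$$|\theta_i(t)-Y_{s,t}(\theta_i(s))|\le5\zeta\qquad(s\le t\le s+6/\mu). \tag{18}$$
Let $y$ be the marker with $y(s)=x_0$. During the excursion, $y\le x_0$.

*A slow descent cannot reach zero.* The flow preserves order and does not increase distances. Hence $Y_{s,t}(z)-z\le y(t)-\min(z,x_0)$ for every $z$. Average this over agents, using (18) and (3):
$$y(t)\ge\langle\min(\theta(s),x_0)\rangle+\mu\int_s^tu-o(1).$$
By (15) and (17), it follows that
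$$y(t)\ge0.01+\mu\int_s^tu. \tag{19}$$

Put $\beta=0.0004$ and
$$\varphi(t)=y(t)-u(t)-\beta\mu(t-s).$$
As long as $\varphi\le0.002$ and $\mu(t-s)\le5$, inequality (19) gives $u(t)\ge0.006+\mu\int_s^tu$. Therefore $u(t)\ge0.006\,e^{\mu(t-s)}$.

Since $0.006\,e^5>x_0$, one of two things happens before $s+5/\mu$. Either the excursion ends, or $\varphi$ first reaches $0.002$, at a time $t'$. Until then $u\ge0.006$.

*A faster descent runs to completion.* Let $t\ge t'$ be a time at which $\varphi$ equals its running maximum and $u(t)\ge-0.9$. Then $u(t)\le y(t)-0.002\le x_0-0.002$.

Consider an agent with $\sigma_i(t)=1$ who satisfies (18) and $|h_i-m|\le\zeta$ at time $t$. Her marker $p(\cdot)=Y_{s,\cdot}(\theta_i(s))$ has
$$p(t)\le u(t)+7\zeta<y(t).$$
If $p<u$ on $[s,t]$, then $p(s)\le p(t)$. Otherwise let $s_1$ be the first time at which $p\ge u$. Since $\varphi(s_1)\le\varphi(t)$,
$$y(t)-p(t)\le y(s_1)-p(s_1)\le y(s_1)-u(s_1)\le y(t)-u(t)-\beta\mu(t-s_1).$$
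Thus $\mu(t-s_1)\le7\zeta/\beta$. The marker rises before $s_1$, so $p(s)\le p(t)+\mu(t-s_1)$. In both cases
$$\theta_i(s)\le u(t)+7\zeta(1+1/\beta).$$
Counting these agents with (17), we obtain
$$\tilde m(t)\le\Gamma(u(t))+\varepsilon_0+o(1)\le u(t)-c_1 .$$

So at every such time the right derivatives satisfy $u'\le-c_1$ and $\varphi'\ge c_1-2\mu>0$. The function $\varphi$ therefore stays at its running maximum. Consequently $u$ falls to $-0.9$, at a time $t''\le t'+2/c_1$.

*The market stays down.* The marker starting from $-0.459$ at time $s$ is still at or above this level at $t'$, because $u>0$ until then. It stays above $-0.599-o(1)$ until $t''+0.14/\mu$. By (16), (17) and (18), during this time
$$G_t(-0.5995)<-0.601 .$$
By (4), $u$ cannot cross $-0.6$ upwards. This proves the third assertion.

Finally, suppose that no fall begins in $[t_0,t_0+800/q]$. Then $u\ge0.006$ on this interval, and (3) makes $\bar\theta$ increase by $2.4-o(1)$. This is impossible. ∎

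Apply Lemma 6 and its mirror image alternately, and let the $t_k$ be the successive times $t''$. With (3), this proves assertion 1 of the theorem in case (A). It also proves it in case (B), once $|m|$ has reached $0.7$ at some time in $[Kq^{-2},t_{\rm in}]$. That event is treated in Section 3.6.

### 3.5 Shape and period of the oscillations

Call a half-cycle *quiet* if $V^\sharp$ falls by at most $\sqrt r$ between its endpoints. By Lemma 3, $V^\sharp$ rises by at most $O(r)$ in any half-cycle. It is bounded, and an interval of length $q^{-2}$ contains of the order of $1/q$ half-cycles. So all but a fraction $O(\sqrt r)$ of these are quiet.

**Square waves.** We claim that on a quiet half-cycle of sign $\chi$,
$$\int(1-\chi u)\,dt=o(1/q). \tag{20}$$
If $V\ge\zeta$ throughout, this follows from Lemma 3, from $\sqrt r\ll\zeta$, and from the sign information in Lemma 6.

Otherwise, quietness and Lemma 3 give $V\le2\zeta$ throughout. Take $\chi=1$ and put $\omega=\zeta^{1/4}$. All but a fraction $2\omega^2$ of the thresholds lie within $\omega$ of $\bar\theta$. By (4),
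$$\tilde m\ge1-5\omega^2\quad\text{whenever}\quad u\ge\bar\theta+2\omega .$$
At the start, $u=0.9$ and $\bar\theta\le0.6+\omega$ by Lemma 6. So $u$ reaches $1-6\omega^2$ within time $q^{-1/2}$. It stays above this level until $\bar\theta$ reaches $1-3\omega$.

Up to errors $O(r)$, the mean threshold then keeps rising at speed at least $0.006\mu$ until the fall. It cannot exceed $1+q$, so only $o(1/q)$ time remains. This proves (20).

Since $u'=\tilde m-u$ and $|m-u|\le\delta$, estimate (20) also holds for $\tilde m$ and for $m$. By (3), the mean threshold is a triangular wave with slopes $\pm\mu$, up to $o(1)$.

**Periodicity.** Consider $n+1$ consecutive quiet half-cycles. On them, using (c),
$$\Big\langle\Big|\theta_i(t)-\theta_i(s)-\mu\int_s^t\tilde m\Big|\Big\rangle\le\mu\int_s^t(1-\tilde m^2)+\langle|B_i(t)-B_i(s)|\rangle=o(1).$$
The erratic agents contribute $O(nr)$, because thresholds and $\mu(t-s)$ are bounded.

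The distribution therefore moves rigidly. If $H$ is the centred distribution at the start, then $G_t(z)$ equals $H(z-\bar\theta(t))$ up to errors $o(1)$ in argument and value. Define
$$\theta^+=\sup\{H(z)-z:H(z)\ge0\},\qquad\theta^-=\inf\{H(z)-z:H(z)\le0\}.$$
We show that $\bar\theta(t_j)=\theta^++o(1)$ at the end $t_j$ of each positive half-cycle. Fix $a\in(0,0.1)$.

Suppose $\bar\theta(t_j)>\theta^++a$. During the preceding time $a/(2\mu)$, we have $\bar\theta\ge\theta^++a/2-o(1)$. Whenever $u\ge1/2$ in this period, (4) gives
$$\tilde m\le H(u-\theta^+-a/3)+o(1)\le u-a/4 .$$
So after a time $O(1/a)$, $u$ stays at or below $1/2$. This contradicts (20).

Suppose instead that $\bar\theta(t_j)<H(z)-z-a$ for some $z$ with $H(z)\ge0$. Throughout the half-cycle, $\bar\theta\le\bar\theta(t_j)+o(1)$. At the level $u=H(z)-a/2$, inequality (4) then gives $\tilde m\ge H(z)-o(1)>u$. So $u$ cannot cross this level downwards. But $u$ exceeds the level by (20), and it ends at $-0.9$. This is again a contradiction.

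Symmetrically, negative half-cycles end at $\bar\theta=\theta^-+o(1)$. Each of the last $n$ half-cycles therefore has length
$$\frac{\theta^+-\theta^-+o(1)}\mu\le\frac{4+o(1)}q .$$
This proves assertion 2.

**Scaling.** All half-cycles have comparable lengths, almost all are quiet, and $t_{\rm in}/t_{\max}\to0$ as $N\to\infty$. Thus (20) gives assertion 3.

In case (B), the conclusion applies afresh to each successive epoch of length $t_{\max}$, whatever its initial state. The strong law for bounded martingale differences gives the almost sure bound on the mean of $m^2$, after reducing $\varepsilon$. The time averages of $\tilde m$ and $m$ tend to zero because $\bar\theta$ and $m$ are bounded and their martingale parts are $o(t)$.

### 3.6 Onset from an arbitrary state

We no longer assume regularity. The following lemma supplies the step left open in case (B).

**Lemma 7.** *If $\lambda\le q$, then from any state $|m|$ reaches $0.7$ within time $4q^{-2}+13$ with probability at least $\exp(-Cq\log(1/q)N)$.*

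*Proof.* Call a state *ripe* if at most 5% of the agents have $\theta_i-h_i>30q$, or at most 5% have $h_i-\theta_i>30q$. In a state that is not ripe,
$$D\ge0.05\cdot30q\,[(1+\tilde m)+(1-\tilde m)]=3q .$$
Then (8) gives $\mathcal LV\le-q^2$. As $0\le V\le2$, a ripe state is reached within time $4q^{-2}$ with probability at least $1/2$.

Let $m_0$ be the value of $m$ in this state. We may assume $|m_0|<0.7$ and, by symmetry, the first alternative. At least 10% of the agents are then non-buyers with $\theta_i\le h_i+30q$. Select $\ell=\lceil55qN\rceil$ of them.

Require that the next updates fall only on selected agents who have not yet bought, with $U\ge q/2$, until all have bought. Signals can only increase in this process, so each agent needs at most 62 updates. At most $62k$ updates occur while $k$ or fewer agents remain. The requirement therefore has probability at least
$$\prod_{k=1}^\ell\Big(\frac k{2N}\Big)^{62}\ge\Big(\frac\ell{2eN}\Big)^{62\ell}.$$
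Given this, the updates take at most one unit of time with probability at least $1/2$.

Now $m=m_1\ge m_0+110q$. By (1), at any time at least 99% of the agents have $|h_i-m|\le10q$. Discarding the selected agents, at least 93% of all agents satisfy
$$\theta_i\le m_0+40q\le m_1-70q .$$

For large $N$, with probability at least $1/2$, two things hold over the next 12 units of time. At least 99% of the agents are updated at most 50 times, and $M$ varies by less than $q/2$.

On this event, as long as $m_1-q\le m<0.7$, at least 91% of the agents have $h_i\ge m_1-11q>\theta_i$. Hence $\tilde m-m\ge0.12$. Measuring time from the end of the forced updates, we get
$$m(t)\ge m_1+0.12\,t-q/2$$
until $m$ reaches $0.7$. This happens by $t=12$. ∎

Repeat this trial from time $Kq^{-2}$ on. Since $q\log(1/q)\ll q^{9/10}$, the probability that all trials before $t_{\rm in}$ fail is doubly exponentially small in $N$. Together with Lemma 1, this completes the proof of the theorem. ∎

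## 4 Conclusions

The theorem changes the picture drawn from lattice simulations in three ways.

- **Size.** The condition $\rho<2/L$ is replaced by conditions on $\rho$ and $\lambda$ that do not become harder to meet as the economy grows. Each agent needs only a bounded number of neighbours.
- **Amplitude.** The mean square of $\sum_iS_i$ is at least $(1-\varepsilon)N^2$, where large lattices show a power of order $N$. In case (B) this holds over the infinite horizon, and so in every stationary regime.
- **Waveform.** The square wave of purchases, the triangular wave of thresholds and a period of order $1/q$ are now proved. Typical periods lie between $0.56/q$ and about $8/q$ sweeps. For comparison, the lattice measurement of Weisbuch and Stauffer is $2.5/q$ in our units.

Several questions remain open.

- The plain square lattice has $\lambda$ close to one and is not covered. The small worlds of Section 2.1 are covered when $d$ is large.
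- We have not tried to make $\lambda_0$ and $q_0$ realistic, and the values given by the proof are very small.
- The period is shown to be almost constant over any prescribed number of cycles. We do not prove that it settles at a single value.
- Onset from an arbitrary state is proved only for $\lambda\le q$. We expect the true onset time to be far shorter than $t_{\rm in}$.
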